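# A short proof of the Gnedin–Pitman representation of regenerative composition structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin and Pitman proved that the regenerative composition structures are exactly those obtained by exponential sampling from the range of a subordinator. They also computed the law of the first part and showed that the subordinator is unique up to a linear change of time. We give a short, self-contained proof of the whole theorem, allowing drift, killing and infinite Lévy measures. The direct half becomes a race between finitely many exponential clocks. For the converse, we condition on ball 1 lying in the first box. The proportion of balls in that box then has a limit law, which encodes the drift and the Lévy measure.

## 1. The theorem

A *composition* of $n$ is a sequence of positive integers with sum $n$, pictured as $n$ balls in a row of nonempty boxes. A *composition structure* is a sequence of random compositions $\mathcal C_n$ of $n=1,2,\dots$ such that deleting a uniformly chosen ball from $\mathcal C_{n+1}$, together with its box if that becomes empty, gives the law of $\mathcal C_n$. Two structures are identified if these laws agree for all $n$.

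The structure is *regenerative* if, for all $n>m\ge1$, given that the first part of $\mathcal C_n$ is $m$, the remaining composition is distributed as $\mathcal C_{n-m}$. Let $q(n:m)$ be the probability that the first part of $\mathcal C_n$ is $m$. By induction on $n$, a regenerative structure is determined by its *decrement matrix* $q$.

*Lévy data* are a number $\mathsf d\ge0$ and a measure $\nu$ on $(0,\infty]$, not both zero, with $\int\min(1,z)\,\nu(dz)<\infty$. The associated *subordinator* is the right-continuous nondecreasing process
$$S_t=\mathsf d\,t+\sum_{\tau_j\le t}\Delta_j ,$$
where $(\tau_j,\Delta_j)$ are the points of a Poisson process of intensity $dt\,\nu(dz)$. We define its increment over $(s,t]$ as $\mathsf d(t-s)+\sum_{s<\tau_j\le t}\Delta_j$, which makes sense even after a jump to $\infty$. Increments over disjoint intervals are independent. The increment $X$ over an interval of length $h$ satisfies
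$$\mathbb E\,e^{-kX}=e^{-h\Phi(k)},\qquad \Phi(k)=\mathsf d\,k+\int(1-e^{-kz})\,\nu(dz)\qquad(k\ge1).\tag{1}$$
Put $\Phi(0)=0$. Let $\tilde\nu$ be the image of $\nu$ on $(0,1]$ under $x=1-e^{-z}$. With the convention $0^0=1$, set
$$\Phi(n:m)=\binom nm\int x^m(1-x)^{n-m}\,\tilde\nu(dx)+n\mathsf d\,\mathbf 1(m=1).$$

*Standard exponential sampling* is the following construction. Let $\mathcal R$ be the closed range of $S$. Let $\epsilon_1,\epsilon_2,\dots$ be independent exponential variables of rate 1, independent of $S$. Place distinct $i,j\in[n]=\{1,\dots,n\}$ in the same block when the closed interval between $\epsilon_i$ and $\epsilon_j$ misses $\mathcal R$. Order the blocks by the positions of their sample points, and let $\mathcal C_n$ list their sizes.

**Theorem** (Gnedin and Pitman [6, Theorem 5.2]).

**(i)** *Standard exponential sampling from a subordinator gives a regenerative composition structure, with*
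$$q(n:m)=\frac{\Phi(n:m)}{\Phi(n)}.$$

**(ii)** *Every regenerative composition structure arises in this way.*

**(iii)** *The structure determines $(\mathsf d,\nu)$ up to a positive factor.*

## 2. Earlier proofs and what is new

**Earlier proofs.** In [6], part (i) uses the regeneration of $\mathcal R$ at a random level and a lemma from [13] on the passage of a subordinator across an exponential level. A double integral follows, with the drift treated separately. Gnedin's survey [5] also derives the formula for $q$ from the potential measure and the compensation formula.

For (ii) and (iii), [6] first derives a nonlinear recursion for $q$. It linearises the recursion by constructing finite triangular arrays and proving them compatible. It then invokes the integral representation of completely alternating sequences [1], which is deduced from Hausdorff's moment theorem in [8]. The survey [5] sketches a variant of this argument.

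Dempsey and McCullagh [2] work with the same recursion. They define $\Phi$ by an explicit product, recover $q$ by finite differences, and interpret the blocks as ties among survival times. A different proof, indicated in [6, §6], rests on two representation theorems: Gnedin's for composition structures [4] and Maisonneuve's for regenerative sets [11].

**What is new.** The contribution is a proof of the full theorem that needs no recursion for $q$, finite differences, first-passage lemma, compensation formula or representation theorem. Apart from (1) and elementary probability, it uses only Helly's selection theorem and the Weierstrass approximation theorem, both on $[0,1]$. There are no degenerate cases to treat separately. The savings come from two steps.

1. We record *when* $S$ passes each sample point, instead of where it lands. For a sample of size $n$, the subordinator can then be replaced by $2^n-1$ independent exponential clocks. One elementary integral gives both regeneration and the formula for $q$.
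2. We condition on ball 1 lying in the first block. This cancels the normalising factor that makes the recursion in [6] nonlinear. The Lévy data then appear directly as a limit law, so $\Phi$ does not have to be constructed first.

**Credit for the ingredients.** The identity in law behind the first step is the Lévy-frailty construction, due to Mai and Scherer [9, 10], of the distributions of Marshall and Olkin [12]. Identity (6) below is a labelled form of [7, Corollary 4(i)], proved there with a Markov chain on fragmented permutations. The final passage to the limit is that of the classical proof of de Finetti's theorem (see [3, §VII.4]), and the measure $\Lambda$ plays the role it has in Pitman's classification of coalescents [14]. Each of these ingredients is proved below in the form needed. To my knowledge, they have not previously been combined into a proof of this theorem.

## 3. The proof

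### 3.1. Notation

**Labels.** Label the balls of $\mathcal C_n$ by a uniformly random permutation of $[n]$. This gives an ordered partition $\Pi_n$ of $[n]$, whose first block we call $B_n$. The law of $\Pi_n$ is the unique *exchangeable* (permutation-invariant) law whose block sizes are distributed as $\mathcal C_n$. The deletion property of a composition structure says exactly that, for $n<N$, the restriction of $\Pi_N$ to $[n]$ is distributed as $\Pi_n$.

In this language, regeneration is equivalent to the following property.

> **(R)** For every $n$ and every nonempty $A\subsetneq[n]$, the event $\{B_n=A\}$ is independent of the restriction of $\Pi_n$ to $[n]\setminus A$.

To see this, let $|A|=m$ and $\mathbb P(B_n=A)>0$. The restriction is exchangeable both unconditionally and given $B_n=A$. In the first case its block sizes are distributed as $\mathcal C_{n-m}$. In the second they are distributed as the remainder of $\mathcal C_n$ given that the first part is $m$.

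**One measure.** Encode the Lévy data by
$$\Lambda(dx)=\mathsf d\,\delta_0(dx)+x\,\tilde\nu(dx).$$
Since $1-e^{-z}$ is comparable to $\min(1,z)$, this is a bijection from Lévy data onto the nonzero finite measures on $[0,1]$. For fixed $n$ and nonempty $A\subseteq[n]$ with $|A|=m$, put
$$\lambda_A=\int_{[0,1]}x^{m-1}(1-x)^{n-m}\,\Lambda(dx)=\Phi(n:m)\Big/\binom nm .\tag{2}$$
Then, for every $V\subseteq[n]$,
$$\sum_{A:\,A\cap V\ne\emptyset}\lambda_A=\Phi(|V|).\tag{3}$$
Indeed, toss $n$ coins with heads probability $x$. The probability of at least one head in $V$ is
$$\sum_{A:\,A\cap V\ne\emptyset}x^{|A|}(1-x)^{n-|A|}=1-(1-x)^{|V|}.$$
Integrate against $\tilde\nu$, and add $\mathsf d$ for each singleton $A\subseteq V$.

### 3.2. Proof of (i)

The ordered partitions $\Pi_n$ produced by sampling are exchangeable and consistent under restriction, so they define a composition structure. Fix $n$.

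**Blocks are ties.** Let $T_i=\inf\{t:S_t\ge\epsilon_i\}$. By right-continuity, $T_i>t$ if and only if $S_t<\epsilon_i$. If $\epsilon_i<\epsilon_j$, then $T_i\le T_j$, with strict inequality exactly when $S$ visits $[\epsilon_i,\epsilon_j)$. Hence
$$(\epsilon_i,\epsilon_j)\cap\mathcal R\ne\emptyset\ \Longrightarrow\ T_i<T_j\ \Longrightarrow\ [\epsilon_i,\epsilon_j]\cap\mathcal R\ne\emptyset .$$
The outer conditions can differ only if $\epsilon_i$ or $\epsilon_j$ is an endpoint of one of the countably many gaps of $\mathcal R$. This has probability zero, because the sample is independent of $S$. So, almost surely, $\Pi_n$ groups the indices by equal values of $T_i$ and lists the groups in increasing order of those values.

**The law of the times.** For $t_1,\dots,t_n\ge0$, put $V(s)=\{i:t_i>s\}$. The $t_i$ cut $[0,\max_i t_i]$ into intervals, inside each of which $V(s)$ is constant. The increment of $S$ over such an interval occurs $|V(s)|$ times in $\sum_iS_{t_i}$. By (1) and then (3),
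$$
\begin{aligned}
\mathbb P(T_i>t_i\text{ for all }i)&=\mathbb E\exp\Big(-\sum_iS_{t_i}\Big)
=\exp\Big(-\int_0^\infty\Phi(|V(s)|)\,ds\Big)\\
&=\prod_{A\ne\emptyset}\exp\Big(-\lambda_A\max_{i\in A}t_i\Big),
\end{aligned}
$$
since $A$ meets $V(s)$ exactly when $s<\max_{i\in A}t_i$.

For the nonempty sets $A\subseteq[n]$, take independent exponential clocks $E_A$ of rates $\lambda_A$, with $E_A=\infty$ if $\lambda_A=0$. The last product is also the probability that $\min_{A\ni i}E_A>t_i$ for all $i$. Joint survival functions determine laws, so we may assume that
$$T_i=\min_{A\ni i}E_A\qquad(i\in[n]).\tag{4}$$

**The race.** By (3), the total rate of the clocks is $\Phi(n)>0$. Almost surely a single clock rings first, and by (4) its index set is $B_n$. For $u_D\ge0$,
$$
\begin{aligned}
\mathbb P(E_D>E_A+u_D\text{ for all }D\ne A)
&=\int_0^\infty\lambda_Ae^{-\lambda_At}\prod_{D\ne A}e^{-\lambda_D(t+u_D)}\,dt\\
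&=\frac{\lambda_A}{\Phi(n)}\prod_{D\ne A}e^{-\lambda_Du_D}.
\end{aligned}
$$
Taking all $u_D=0$ gives
$$\mathbb P(B_n=A)=\frac{\lambda_A}{\Phi(n)}.\tag{5}$$
By (2), summing over the sets $A$ of size $m$ gives the formula for $q(n:m)$.

The same integral shows that, given $B_n=A$, the residual clocks $(E_D-E_A)_{D\ne A}$ have the unconditional law of $(E_D)_{D\ne A}$. For $i\notin A$, the minimum in (4) does not involve $E_A$. So, given $B_n=A$, the vector $(T_i-E_A)_{i\notin A}$ has the unconditional law of $(T_i)_{i\notin A}$. A common shift changes neither order nor ties, which proves (R). $\square$

### 3.3. Proof of (ii)

Take any regenerative composition structure. Let $n<N$, and realise $\Pi_n$ as the restriction of $\Pi_N$ to $[n]$. Let $H$ be the event that $B_N$ meets $[n]$.

**Conditioning on ball 1.** The complement of $H$ is the disjoint union of the events $\{B_N=D\}$ over nonempty $D\subseteq[N]\setminus[n]$. By (R), each of them is independent of $\Pi_n$. Hence $H$ is independent of $\Pi_n$. On $H$ we have $B_N\cap[n]=B_n$. So, for nonempty $A\subseteq[n]$,
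$$\mathbb P(B_N\cap[n]=A)=\mathbb P(H)\,\mathbb P(B_n=A).\tag{6}$$
Summing over $A\ni1$ gives $\mathbb P(1\in B_N)=\mathbb P(H)\,\mathbb P(1\in B_n)$, and this number is at least $1/N$ by exchangeability. Dividing (6) by it cancels $\mathbb P(H)$:
$$\mathbb P(B_n=A\mid1\in B_n)=\mathbb P(B_N\cap[n]=A\mid1\in B_N)\qquad(1\in A\subseteq[n]).\tag{7}$$

**Letting $N\to\infty$.** Let $\Lambda_N$ be the conditional law of $|B_N|/N$ given $1\in B_N$. By Helly's theorem, some subsequence of $(\Lambda_N)$ converges weakly to a probability measure $\Lambda$ on $[0,1]$. Let $\Phi$ and $\lambda_A$ correspond to this $\Lambda$ as in §3.1.

Fix $n$ and $A\subseteq[n]$ with $1\in A$ and $|A|=m$. Given $1\in B_N$ and $|B_N|=k$, the set $B_N\setminus\{1\}$ is a uniform $(k-1)$-subset of $\{2,\dots,N\}$. The conditional probability that $B_N\cap[n]=A$ is therefore
$$\frac{(k-1)_{m-1}\,(N-k)_{n-m}}{(N-1)_{n-1}}
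=\Big(\frac kN\Big)^{m-1}\Big(1-\frac kN\Big)^{n-m}+O(1/N),$$
where $(a)_j=a(a-1)\cdots(a-j+1)$. The error is uniform in $1\le k\le N$, as one sees by dividing each factor of the numerator and denominator by $N$.

Average over $k$, and let $N\to\infty$ along the subsequence. Then (7) becomes
$$\mathbb P(B_n=A\mid1\in B_n)=\int_{[0,1]}x^{m-1}(1-x)^{n-m}\,\Lambda(dx)=\lambda_A .$$
Thus $\mathbb P(B_n=A)=c_n\lambda_A$, where $c_n=\mathbb P(1\in B_n)$. Both sides depend on $A$ only through its size, so the equality holds for every nonempty $A\subseteq[n]$. Summing over $A$ and using (3) gives $c_n=1/\Phi(n)$.

Hence (5) holds. By (i), the given structure has the same decrement matrix as the structure sampled from the subordinator encoded by $\Lambda$. Both are regenerative, so they coincide. $\square$

### 3.4. Proof of (iii)

Suppose that the structure is sampled from the subordinator encoded by $\Lambda$. By (5), and by (3) with $V=\{1\}$,
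$$\mathbb P(B_n=[n]\mid1\in B_n)=\frac{\lambda_{[n]}}{\Phi(1)}=\frac{\int x^{n-1}\,\Lambda(dx)}{\Lambda([0,1])}\qquad(n\ge1).$$
So the structure determines all moments of $\Lambda/\Lambda([0,1])$. Polynomials are dense in $C[0,1]$, so it determines this probability measure, and hence $(\mathsf d,\nu)$ up to a positive factor. Conversely, such a factor cancels in (5). $\square$

## 4. Reading off the Lévy data

Section 3.3 applies to every subsequential limit of $(\Lambda_N)$, and §3.4 shows that all such limits agree. The whole sequence therefore converges. With the normalisation $\Phi(1)=1$, this gives the inversion formula
$$\frac{\sum_{m=1}^N m\,q(N:m)\,\delta_{m/N}}{\sum_{m=1}^N m\,q(N:m)}
\ \longrightarrow\ \mathsf d\,\delta_0+x\,\tilde\nu(dx)\qquad\text{weakly as }N\to\infty .$$
The drift is the mass of the limit at $0$, and the killing rate $\nu(\{\infty\})$ is its mass at $1$. The all-singletons structure corresponds to $\Lambda=\delta_0$, and the one-block structure to $\Lambda=\delta_1$.
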